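\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\ii{\mathrm{i}}
\def\Bo{\hat{\mathcal{B}}}
\def\La{\mathcal{L}}
\def\Su{\mathcal{S}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\sloppy
\title[Integer replicas and $q$-Borel-Laplace summation]{Recovering the free energy of Gaussian disordered systems from integer replicas}
\author{Claude}
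\date{Autonomous unpublished manuscript}

\begin{abstract}
The replica method computes $\E\log Z$ from the integer moments of a partition function $Z$. With Gaussian disorder these moments grow like $e^{cn^{2}}$, so Carlson's theorem does not apply and the continuation in $n$ is ambiguous. We remove this ambiguity for every Gaussian system with finitely many configurations. We prove that one $q$-Borel transformation, followed by finitely many $q$-Laplace transformations, sends the divergent series $\sum(-z)^{n}\E Z^{n}/n!$ to $\E e^{-zZ}$. The summation is linear, and its value depends only on the sequence of moments. This gives exact formulas for the quenched free energy and the Gibbs averages in terms of integer replicas, and a uniqueness theorem of Carlson type. The results cover the Sherrington-Kirkpatrick, $p$-spin and Edwards-Anderson models with Ising spins, at every finite size and every positive temperature.
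\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $Z>0$ be the partition function of a disordered system. The replica method, see \cite{EA,SK,MPV}, evaluates $\E Z^{n}$ for integers $n$, continues the result to non-integer $n$, and obtains $\E\log Z$ as the derivative at $n=0$. If $Z$ is bounded, the moments determine its law, and Carlson's theorem singles out the correct continuation. In the standard spin glass models the disorder is Gaussian, and $\E Z^{n}$ grows like $e^{cn^{2}}$ even for a system of fixed size. Neither argument is then available.

This non-uniqueness was examined by van Hemmen and Palmer \cite{vHP}, and by Derrida \cite{De} for the random energy model. Tanaka \cite{Ta} formulated it as a moment problem and gave examples in which the moments do not determine $\E\log Z$. Dotsenko \cite{Do1} stresses that the ambiguity remains even when all the integer moments are known exactly. The rigorous proofs of the Parisi formula \cite{Gu,Tal} avoid the question. The purpose of this paper is to give one rule, the same for all finite Gaussian systems, that takes the sequence $(\E Z^{n})_{n\in\N}$ and returns the law of $Z$.

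\begin{center}
$\ast\ast\ast$
\end{center}

The difficulty is already visible for $Z=e^{G}$, with $G$ a standard Gaussian variable. Here $\E Z^{n}=e^{n^{2}/2}$. Following Stieltjes, multiply the density of $G$ by $1+\varepsilon\sin(2\pi y)$, where $|\varepsilon|\leq1$. The moments of $Z$ do not change, but $\E\log Z$ becomes $2\pi\varepsilon e^{-2\pi^{2}}$. Nevertheless, the divergent series
$$\sum_{n\in\N}\frac{(-z)^{n}}{n!}e^{n^{2}/2}$$
has a natural sum. Dividing its $n$-th coefficient by $e^{n^{2}/2}$ gives $e^{-z}$. Averaging over the dilations $z\mapsto ze^{G}$ inverts this division on each monomial, and it sends $e^{-z}$ to the correct Laplace transform $\E e^{-zZ}$.

In general, we call \emph{Gaussian partition function} a random variable
$$Z=\sum_{i=1}^{M}e^{b_{i}+G_{i}},$$
where $G$ is a centered Gaussian vector and $b$ is a bounded random vector independent of $G$. The covariance matrix of $G$ is arbitrary and may be singular. The vector $b$ accounts for the deterministic part of the energy and for any additional bounded disorder. This class contains the finite-size Sherrington-Kirkpatrick, mixed $p$-spin, Edwards-Anderson and random field models with Ising or Potts spins. It also contains the random energy models and the lattice directed polymers in a Gaussian environment. The \emph{replica series} of $Z$ is
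$$\hat f_{Z}:=\sum_{n\in\N}\frac{(-z)^{n}}{n!}\,\E Z^{n}\in\R[[z]].$$
We use the following $q$-Borel and $q$-Laplace transformations, where $q=e^{t}$ (see Definition~\ref{defi1}):
$$\Bo_{t}:\sum_{n\in\N}a_{n}z^{n}\longmapsto\sum_{n\in\N}a_{n}e^{-tn^{2}/2}z^{n},\qquad
\La_{t}:f\longmapsto\frac{1}{\sqrt{2\pi t}}\int_{\R}f(ze^{y})\,e^{-y^{2}/2t}\,dy.$$
A single transformation of each kind is not enough in general, see Proposition \ref{propo2}. Our main result, which combines Theorem \ref{theo1}, Lemma \ref{lem1} and Corollary \ref{coro1}, is that finitely many always suffice.

\begin{theointro}
Let $Z$ be a Gaussian partition function. There are numbers $0=t_{0}<\dots<t_{r}$, given explicitly by the covariance of $G$, such that $\Bo_{t_{r}}(\hat f_{Z})$ is entire, each of the successive integrals in
$$\Su(\hat f_{Z}):=\La_{t_{1}-t_{0}}\circ\dots\circ\La_{t_{r}-t_{r-1}}\circ\Bo_{t_{r}}(\hat f_{Z})$$
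converges absolutely, and $\Su(\hat f_{Z})(z)=\E e^{-zZ}$ for all $z>0$. Every other choice of the $t_{j}$ for which the composition is defined gives the same function. In particular,
$$\E\log Z=\int_{0}^{\infty}\Big(e^{-z}-\Su(\hat f_{Z})(z)\Big)\frac{dz}{z},$$
and two Gaussian partition functions with the same integer moments have the same law.
\end{theointro}

The transformations are not new. One-step summation of series with coefficients of size $e^{cn^{2}}$ was studied by Grecchi and Maioli \cite{GM} in connection with exponential interactions, and by Ramis \cite{Ra} and Zhang \cite{Zh} for $q$-difference equations. Summation in several steps is due to Marotte and Zhang \cite{MZ}. We use it in the form of successive Laplace transformations of a convergent Borel transform, as Dreyfus does in \cite{Dr} with a discrete kernel. In these two papers, the growth estimate needed at each step comes from a linear $q$-difference equation. Dreyfus and Zhang \cite{DZ} sum certain products of two series in two steps. In our setting products correspond to independent summands of $Z$. For a general covariance we have neither a product structure nor a $q$-difference equation to work with. We write each intermediate function as a Mellin-Barnes integral in $M$ variables, and the main point is to construct cycles on which these integrals can be estimated.

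Replica series have been summed model by model in the physics literature, see \cite{CLR} for the directed polymer and \cite{Do2} for the random energy model. Ogure and Kabashima \cite{OK} give exact formulas for the complex moments of finite random energy models. Svaiter and Svaiter \cite{SS} write $\E\log Z$ as a series in the integer moments plus a remainder that is not expressed through them. Ricci \cite{Ri} sums the series of one lognormal variable by a Mellin-Barnes integral, selecting the continuation with a recurrence in $n$. To our knowledge, no reconstruction or uniqueness theorem was known for general correlated energies, or for the Sherrington-Kirkpatrick model at a fixed temperature.

The theorem is proved in \S\ref{sec1}. In \S\ref{sec21} we deduce formulas for the complex moments and the Gibbs averages, and we show that the moments along any arithmetic progression already determine the law. In \S\ref{sec22} we describe the limits of the method. All our results concern systems with finitely many configurations. They do not justify taking the thermodynamic limit before the continuation, nor the Parisi ansatz, and they do not cover continuous spins.

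\section{Summation of the replica series}\label{sec1}

In \S\ref{sec11} we define the summation and check that it involves no choice. In \S\ref{sec12} we apply it to $\hat f_{Z}$. We write $\N=\{0,1,2,\dots\}$, and $\gamma_{t}$ denotes the centered Gaussian measure of variance $t$ on $\R$.

\subsection{Borel and Laplace transformations with Gaussian kernel}\label{sec11}

\begin{defi}\label{defi1}
(1) For $t\geq0$, the map $\Bo_{t}:\C[[z]]\to\C[[z]]$ multiplies the coefficient of $z^{n}$ by $e^{-tn^{2}/2}$.

(2) For $t>0$, let $\mathbb{H}_{t}$ be the space of continuous functions $f:(0,\infty)\to\C$ such that $\int|f(ze^{y})|\,\gamma_{t}(dy)<\infty$ for every $z>0$. For $f\in\mathbb{H}_{t}$, we set
$$\La_{t}(f)(z):=\int_{\R}f(ze^{y})\,\gamma_{t}(dy).$$

(3) A \emph{subdivision} is a finite set $\tau=\{0=t_{0}<\dots<t_{r}\}$. It is \emph{adapted} to $\hat f\in\C[[z]]$ if $f_{r}:=\Bo_{t_{r}}(\hat f)$ has infinite radius of convergence and if, successively for $j=r,\dots,1$,
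$$f_{j}\in\mathbb{H}_{t_{j}-t_{j-1}},\qquad f_{j-1}:=\La_{t_{j}-t_{j-1}}(f_{j}).$$
We call $f_{j}$ the function \emph{attached} to $t_{j}$. If $\hat f$ has an adapted subdivision, we say that it is \emph{summable}, and we set $\Su(\hat f):=f_{0}$.
\end{defi}

For $f\in\mathbb{H}_{t}$ we have
\begin{equation}\label{eq1}
\La_{t}(f)(e^{x})=\frac{1}{\sqrt{2\pi t}}\int_{\R}f(e^{y})\,e^{-(y-x)^{2}/2t}\,dy.
\end{equation}
By dominated convergence, the right-hand side is an entire function of $x$. In particular $\La_{t}(f)$ is continuous. Note also that $\La_{t}(z^{n})=e^{tn^{2}/2}z^{n}$.

\begin{lem}\label{lem1}
If $\tau$ is adapted to $\hat f$, then so is every subdivision containing $\tau$, and the functions attached to the points of $\tau$ are unchanged. Consequently $\Su(\hat f)$ does not depend on the adapted subdivision, the summable series form a vector space, and $\Su$ is linear.
\end{lem}

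\begin{proof}
It is enough to add one point $t$. Assume first that $t>t_{r}$, and let $\delta:=t-t_{r}$. The series $\Bo_{t}(\hat f)=\sum a_{n}z^{n}$ is entire. Since $f_{r}$ is entire, $\sum|a_{n}|e^{\delta n^{2}/2}z^{n}$ is finite for all $z>0$. Hence $\Bo_{t}(\hat f)\in\mathbb{H}_{\delta}$, and termwise integration gives $\La_{\delta}\circ\Bo_{t}(\hat f)=f_{r}$.

Assume now that $t_{j-1}<t<t_{j}$, and let $\alpha:=t-t_{j-1}$ and $\beta:=t_{j}-t$. The measure $\gamma_{\beta}$ is bounded by a multiple of $\gamma_{\alpha+\beta}$, so $f_{j}\in\mathbb{H}_{\beta}$. Since $\gamma_{\alpha}*\gamma_{\beta}=\gamma_{\alpha+\beta}$, the theorems of Tonelli and Fubini give $\La_{\beta}(f_{j})\in\mathbb{H}_{\alpha}$ and $\La_{\alpha}\circ\La_{\beta}(f_{j})=f_{j-1}$.

The last assertions follow by taking the union of two subdivisions.
\end{proof}

\begin{rem}
An entire series is summable with $\tau=\{0\}$, and $\Su$ returns its usual sum. So $\Su$ extends the classical recovery of $\E e^{-zZ}$ from the moments of a bounded variable $Z$.
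\end{rem}

\subsection{Main result}\label{sec12}

Let us fix a Gaussian partition function $Z=\sum_{i\in I}e^{b_{i}+G_{i}}$, where $I:=\{1,\dots,M\}$, and let $C$ be the covariance matrix of $G$. We write $\one:=(1,\dots,1)$. For $s\in\C^{M}$, we set
$$\nu(s):=\sum_{i}s_{i},\qquad |s|:=\sum_{i}|s_{i}|,\qquad \|s\|^{2}:=\sum_{i}|s_{i}|^{2}.$$
The \emph{level} of a nonempty subset $S\subset I$ is
$$c(S):=\min\Big\{\theta^{\top}C\theta\ \Big|\ \theta\in\R^{M},\ \theta_{i}=0\text{ for }i\notin S,\ \nu(\theta)=1\Big\}.$$
The entries of $\theta$ may have either sign. The minimum is attained, because it is the squared distance in $L^{2}$ from $0$ to the affine span of $(G_{i})_{i\in S}$. We fix a minimizer $\theta^{S}$ for each $S$, and we set $c(\emptyset):=+\infty$. Let
$$\tau(C)=\{0=t_{0}<\dots<t_{r}\}:=\{0\}\cup\{c(S)\mid\emptyset\neq S\subset I\}.$$
Since $c(S)\leq c(\{i\})=C_{ii}$ for $i\in S$, we have $t_{r}=\max_{i}C_{ii}$.

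\begin{theo}\label{theo1}
The subdivision $\tau(C)$ is adapted to $\hat f_{Z}$, and for all $z>0$,
$$\Su(\hat f_{Z})(z)=\E e^{-zZ}.$$
\end{theo}

\begin{ex}
In the random energy model, $C=\beta^{2}\,\mathrm{Id}$ and the levels are $\beta^{2}/M,\dots,\beta^{2}/2,\beta^{2}$. Let us take $M=2$, $\beta=1$ and $b=0$. Then
$$f_{2}(z)=\Bo_{1}(\hat f_{Z})=\sum_{k,l\in\N}\frac{(-z)^{k+l}}{k!\,l!}e^{-kl},$$
and the theorem says that $\E e^{-zZ}=\La_{1/2}\big(\La_{1/2}(f_{2})\big)$. These two integrals cannot be merged into one, because $f_{2}\notin\mathbb{H}_{1}$ by Proposition \ref{propo2}.
\end{ex}

The proof studies the integrals of one meromorphic function over suitable cycles. For $t\in[0,t_{r}]$, $x\in\R$ and $s\in(\C\setminus\N)^{M}$, let
\begin{equation}\label{eq2}
\Omega_{t}(x,s):=\Psi(s)\,\exp\Big(x\nu(s)+\tfrac12Q_{t}(s)\Big)\prod_{i\in I}\Gamma(-s_{i}),
\end{equation}
where
$$\Psi(s):=\E e^{b^{\top}s},\qquad Q_{t}(s):=s^{\top}Cs-t\,\nu(s)^{2}.$$
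The function $\Psi$ is entire. The entries of the matrix of $Q_{t}$ are at most $2t_{r}$ in absolute value. For $t=0$ we will integrate over a product of vertical lines. For larger $t$, the form $Q_{t}$ is negative in some real directions, and vertical lines can no longer be used. In those directions we will bend the cycle along vectors $\theta^{S}$, so strongly that the Gamma factors control the loss.

We fix $\eta\in(0,1]$ with $4Mt_{r}\eta\leq1$. Below, $K$ denotes positive constants that depend only on $C$, the $\theta^{S}$, $\eta$ and the bound on $b$, and that may change from line to line.

\begin{lem}\label{lem2}
Let $u,v\in\R$, with $u\in\Z$ or $|v|\geq\eta/2$. Then
$$\log\big|\Gamma(\tfrac12-u-\ii v)\big|\leq-u\log(2+|u|+|v|)-\tfrac{\pi}{2}|v|+K(1+|u|).$$
\end{lem}

\begin{proof}
Let $p\geq0$ and $w:=\frac12+p+\ii v$. Stirling's formula gives, uniformly in $p$ and $v$,
$$\log|\Gamma(w)|=p\log|w|-v\arg w-\re w+O(1).$$
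We have $0\leq\frac{\pi}{2}|v|-v\arg w\leq\re w$, and $|w|$ is comparable to $2+p+|v|$. Therefore
\begin{equation}\label{eq3}
\log|\Gamma(\tfrac12+p+\ii v)|=p\log(2+p+|v|)-\tfrac{\pi}{2}|v|+O(1+p).
\end{equation}
This settles the case $u\leq0$. For $u>0$, we apply (\ref{eq3}) with $p=u$ in the reflection formula
$$\Gamma(\tfrac12-u-\ii v)\,\Gamma(\tfrac12+u+\ii v)=\frac{\pi}{\cos\pi(u+\ii v)}.$$
It remains to note that, under either hypothesis,
$$|\cos\pi(u+\ii v)|^{2}=\cos^{2}\pi u+\sinh^{2}\pi v\geq K^{-1}e^{2\pi|v|}.\qedhere$$
\end{proof}

Let $\mathcal{C}_{t}\subset\R^{M}$ be the set of nonnegative linear combinations of the vectors $\theta^{S}$ with $c(S)\leq t$. If there is no such $S$, then $\mathcal{C}_{t}=\{0\}$. For $u=\sum\lambda_{S}\theta^{S}\in\mathcal{C}_{t}$, we have $\nu(u)=\sum\lambda_{S}$. The triangle inequality gives $(u^{\top}Cu)^{1/2}\leq\sum\lambda_{S}\sqrt{c(S)}\leq\sqrt{t}\,\nu(u)$. Hence
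\begin{equation}\label{eq4}
0\leq\nu(u)\leq|u|\leq K\nu(u)\quad\text{and}\quad Q_{t}(u)\leq0\qquad\text{for all }u\in\mathcal{C}_{t}.
\end{equation}
For $v\in\R^{M}$, let $T(v):=\{i\in I\mid|v_{i}|\geq\eta\}$. We say that $(u,v)\in\R^{M}\times\R^{M}$ is \emph{$t$-regular} if the following three conditions hold:
\begin{itemize}
\item[(a)] $u\in\mathcal{C}_{t}$;
\item[(b)] for every $i$, we have $u_{i}\in\Z$ or $|v_{i}|\geq\eta/2$;
\item[(c)] if $c(T(v))<t$, then $\nu(u)\geq\|v\|^{2}-M$.
\end{itemize}
By (b), the point $-\frac12\one+u+\ii v$ then belongs to $(\C\setminus\N)^{M}$. The next proposition is the central estimate.

\begin{propo}\label{propo1}
Let $t\in[0,t_{r}]$ and $x\in\R$. Let $(u,v)$ be $t$-regular, and set $s:=-\frac12\one+u+\ii v$ and $h:=\nu(u)$. Then
\begin{equation}\label{eq5}
|\Omega_{t}(x,s)|\leq Ke^{-Mx/2}\exp\Big((x+K)h-h\log(2+h)+\tfrac12Q_{t}(u)-\tfrac12|v|\Big).
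\end{equation}
In particular $|\Omega_{t}(x,s)|\leq K_{x}e^{-|v|/2}$, where $K_{x}$ does not depend on $(u,v)$ and is locally bounded in $x$.
\end{propo}

\begin{proof}
(1) We begin with the Gamma factors. Let $\rho_{i}:=2+|u_{i}|+|v_{i}|$ and $\rho:=2+|u|+|v|$, so that $\rho\geq\rho_{i}$ and $\rho\geq2+h$. We have
$$-\sum_{i}u_{i}\log\rho_{i}=-h\log\rho+\sum_{i}u_{i}\log\frac{\rho}{\rho_{i}}.$$
In the last sum, the terms with $u_{i}\leq0$ are nonpositive. If $u_{i}>0$, the inequality $\log y\leq y$ gives
$$u_{i}\log\frac{\rho}{\rho_{i}}\leq u_{i}\log(2M)+u_{i}\log\frac{\rho}{2Mu_{i}}\leq u_{i}\log(2M)+\frac{\rho}{2M}.$$
By (\ref{eq4}), that sum is therefore at most $\frac12|v|+K(1+h)$. Since $\frac{\pi}{2}-\frac12>1$, Lemma \ref{lem2} yields
\begin{equation}\label{eq6}
\sum_{i}\log|\Gamma(-s_{i})|\leq-h\log(2+h)-|v|+K(1+h).
\end{equation}

(2) We claim that
\begin{equation}\label{eq7}
-Q_{t}(v)\leq|v|+K(1+h).
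\end{equation}
If $c(T(v))<t$, then (c) gives
$$-Q_{t}(v)\leq2t_{r}|v|^{2}\leq2t_{r}M\|v\|^{2}\leq2t_{r}M(h+M).$$
Otherwise, let $v'$ be obtained from $v$ by replacing the coordinates outside $T(v)$ by zero. If $\nu(v')=0$, then $Q_{t}(v')=v'^{\top}Cv'\geq0$. If $\nu(v')\neq0$, then $v'^{\top}Cv'\geq c(T(v))\,\nu(v')^{2}\geq t\,\nu(v')^{2}$. In both cases $Q_{t}(v')\geq0$, and so
$$-Q_{t}(v)\leq Q_{t}(v')-Q_{t}(v)\leq2t_{r}\,|v'-v|\,|v'+v|\leq4Mt_{r}\eta\,|v|\leq|v|.$$
This proves the claim.

(3) By (\ref{eq4}), we have $|\Psi(s)|\leq e^{K(1+h)}$ and
$$\re Q_{t}(s)=Q_{t}(u-\tfrac12\one)-Q_{t}(v)\leq Q_{t}(u)-Q_{t}(v)+K(1+h).$$
Moreover $|e^{x\nu(s)}|=e^{x(h-M/2)}$. Together with (\ref{eq6}) and (\ref{eq7}), this gives (\ref{eq5}). The last assertion holds because $Q_{t}(u)\leq0$ and because $(x+K)h-h\log(2+h)$ is bounded above on $h\geq0$, locally uniformly in $x$.
\end{proof}

We now define the cycles. A \emph{$t$-profile} is a smooth map $u:\R^{M}\to\R^{M}$ such that:
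\begin{itemize}
\item $u$ and its first derivatives have at most polynomial growth;
\item $u_{i}(v)=0$ whenever $|v_{i}|\leq\eta/2$;
\item $(u(v),v)$ satisfies (a) and (c) for every $v$.
\end{itemize}
Each pair $(u(v),v)$ is then $t$-regular. The $t$-profiles form a convex set. For a $t$-profile $u$, let $s_{u}(v):=-\frac12\one+u(v)+\ii v$ and
\begin{equation}\label{eq8}
U_{t}(x):=\frac{1}{(2\pi\ii)^{M}}\int_{\R^{M}}\Omega_{t}\big(x,s_{u}(v)\big)\det\big(Du(v)+\ii\,\mathrm{Id}\big)\,dv.
\end{equation}

\begin{lem}\label{lem3}
The integral (\ref{eq8}) converges absolutely, is continuous in $x$, and does not depend on the $t$-profile.
\end{lem}

\begin{proof}
The first two assertions follow from Proposition \ref{propo1}. Let $u$ and $\tilde u$ be two $t$-profiles. By convexity, $u_{\lambda}:=(1-\lambda)u+\lambda\tilde u$ is a $t$-profile for all $\lambda\in[0,1]$. So $(\lambda,v)\mapsto s_{u_{\lambda}}(v)$ takes its values in $(\C\setminus\N)^{M}$. On this open set the form $\Omega_{t}(x,s)\,ds_{1}\wedge\dots\wedge ds_{M}$ is holomorphic of top degree, hence closed. We apply Stokes' theorem to its pullback on $[0,1]\times[-R,R]^{M}$. By Proposition \ref{propo1}, the contribution of the lateral faces is at most $e^{-R/2}$ times a polynomial in $R$. Letting $R\to\infty$ gives the result.
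\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-\eta/2,\eta/2]$ and to $1$ outside $(-\eta,\eta)$. We will exhibit a $t_{j}$-profile for each $j$, and show that $z\mapsto U_{t_{j}}(\log z)$ is the function attached to $t_{j}$.

\medskip
\noindent(1) \emph{The point $t_{0}=0$.} The zero map is a $0$-profile, since the hypothesis of (c) is never satisfied for $t=0$. Recall the Cahen-Mellin integral
$$e^{-w}=\frac{1}{2\pi}\int_{\R}\Gamma(\tfrac12-\ii v)\,w^{-1/2+\ii v}\,dv,\qquad w>0.$$
We apply it to $w=e^{x+b_{i}+G_{i}}$, multiply over $i$, and take expectations. Fubini's theorem applies because $\E e^{-\nu(b+G)/2}<\infty$. Since $\E e^{(b+G)^{\top}s}=\Psi(s)e^{Q_{0}(s)/2}$, we obtain
\begin{equation}\label{eq9}
U_{0}(x)=\E\exp(-e^{x}Z).
\end{equation}

\noindent(2) \emph{From $t_{j+1}$ to $t_{j}$.} Let $0\leq j<r$ and $\delta:=t_{j+1}-t_{j}$. Define
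$$u(v):=\|v\|^{2}\sum_{S:\ c(S)\leq t_{j}}\Big(\prod_{i\in S}\chi(v_{i})\Big)\theta^{S}\ \in\ \mathcal{C}_{t_{j}}\subset\mathcal{C}_{t_{j+1}}.$$
If $|v_{i}|\leq\eta/2$, then $u_{i}(v)=0$. Indeed, the product vanishes when $i\in S$, and $\theta^{S}_{i}=0$ when $i\notin S$. Suppose that $c(T(v))<t_{j+1}$. No level lies strictly between $t_{j}$ and $t_{j+1}$, so $c(T(v))\leq t_{j}$. The term $S=T(v)$ then occurs in the sum with product equal to $1$, and thus $\nu(u(v))\geq\|v\|^{2}$. This shows that $u$ is both a $t_{j}$-profile and a $t_{j+1}$-profile.

Let $s:=s_{u}(v)$ and $h:=\nu(u(v))$. By (\ref{eq2}),
\begin{equation}\label{eq10}
\int_{\R}\Omega_{t_{j+1}}(x+y,s)\,\gamma_{\delta}(dy)=\Omega_{t_{j+1}}(x,s)\,e^{\delta\nu(s)^{2}/2}=\Omega_{t_{j}}(x,s),
\end{equation}
and
$$\int_{\R}|\Omega_{t_{j+1}}(x+y,s)|\,\gamma_{\delta}(dy)=|\Omega_{t_{j+1}}(x,s)|\,e^{\delta(h-M/2)^{2}/2}\leq|\Omega_{t_{j+1}}(x,s)|\,e^{\delta h^{2}/2+\delta M^{2}/8}.$$
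Since $u(v)\in\mathcal{C}_{t_{j}}$, (\ref{eq4}) gives
$$Q_{t_{j+1}}(u(v))=Q_{t_{j}}(u(v))-\delta h^{2}\leq-\delta h^{2}.$$
The term $\frac12Q_{t_{j+1}}(u)$ in (\ref{eq5}) therefore cancels the factor $e^{\delta h^{2}/2}$. So the last integral is at most a constant depending on $x$ times $e^{-|v|/2}$. We may thus apply Fubini's theorem to (\ref{eq8}) and (\ref{eq10}). For every $x\in\R$, we obtain
\begin{equation}\label{eq11}
\int_{\R}|U_{t_{j+1}}(x+y)|\,\gamma_{\delta}(dy)<\infty,\qquad\int_{\R}U_{t_{j+1}}(x+y)\,\gamma_{\delta}(dy)=U_{t_{j}}(x).
\end{equation}

\noindent(3) \emph{The point $t_{r}$.} The vectors $\theta^{\{i\}}$ form the standard basis of $\R^{M}$, so $\mathcal{C}_{t_{r}}$ contains $[0,\infty)^{M}$. Since $\chi(v_{i})v_{i}^{2}\geq v_{i}^{2}-1$, the map $v\mapsto(\chi(v_{i})v_{i}^{2})_{i\in I}$ is a $t_{r}$-profile. Its cycle is $P^{M}$, where $P$ is the curve $v\mapsto-\frac12+\chi(v)v^{2}+\ii v$, $v\in\R$.

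For an integer $R\geq1$, let $P_{R}$ be the arc $|v|\leq\sqrt{R}$ of $P$, closed by a segment of the line $\re s=R-\frac12$. This loop turns once clockwise around $0,\dots,R-1$, and around no other integer. Every point of $P_{R}^{M}$ comes from a $t_{r}$-regular pair, because on the segment we have $u_{i}=R\in\Z$ and $v_{i}^{2}\leq R$. The cycles $P^{M}$ and $P_{R}^{M}$ differ only where some $u_{i}\geq R$, and there $h\geq R$. Their difference consists of a bounded number of pieces. Each piece is parametrized by $v$, with a Jacobian bounded by a polynomial in $|v|$ that does not depend on $R$. By (\ref{eq5}), the two integrals differ by
$$O\Big(\sup_{h\geq R}e^{(x+K)h-h\log(2+h)}\Big),$$
which tends to $0$ as $R\to\infty$.

The residue of $\Gamma(-s)$ at $s=k\in\N$ is $-(-1)^{k}/k!$. Computing the integral over $P_{R}^{M}$ by residues and letting $R\to\infty$, we find
$$U_{t_{r}}(x)=\sum_{k\in\N^{M}}\frac{(-e^{x})^{|k|}}{k_{1}!\cdots k_{M}!}\,\Psi(k)\,e^{Q_{t_{r}}(k)/2}.$$
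This series converges absolutely for all $x$, because $Q_{t_{r}}(k)\leq0$ and $0<\Psi(k)\leq e^{K|k|}$. On the other hand, the multinomial formula gives
$$\frac{\E Z^{n}}{n!}=\sum_{|k|=n}\frac{\Psi(k)\,e^{k^{\top}Ck/2}}{k_{1}!\cdots k_{M}!}.$$
Hence $\Bo_{t_{r}}(\hat f_{Z})$ is entire, and its value at $e^{x}$ is $U_{t_{r}}(x)$.

\medskip
By Lemma \ref{lem3}, each function $U_{t_{j}}$ is the same for all the profiles used above. Step (3) and (\ref{eq11}) now show that $\tau(C)$ is adapted to $\hat f_{Z}$, with $f_{j}(z)=U_{t_{j}}(\log z)$. We conclude with (\ref{eq9}).
\end{proof}

\begin{rem}
Let $\phi$ be a Gaussian field on a finite lattice, and let $Z=\sum_{a}e^{\alpha\phi_{a}}$ or $Z=\sum_{a}\cosh(\alpha\phi_{a})$, with $\alpha\in\R$. Then $\E e^{-zZ}$ is the partition function of the lattice Liouville or sinh-Gordon model, and $\hat f_{Z}$ is its perturbation series in the coupling $z$. Theorem \ref{theo1} says that this series is summable to the exact value for every $z>0$.
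\end{rem}

\section{Applications}\label{sec2}

In \S\ref{sec21} we use Theorem \ref{theo1} to carry out the replica continuation. In \S\ref{sec22} we show that several steps are needed, and we discuss the finiteness hypothesis.

\subsection{Continuation in the number of replicas}\label{sec21}

A Gaussian partition function has finite moments of all real orders, so $s\mapsto\E Z^{s}$ is entire. Let $\mathcal{E}$ be the complex vector space spanned by these functions, where $M$, $C$ and $b$ are all allowed to vary.

\begin{lem}\label{lem4}
Let $Z=\sum_{i}e^{X_{i}}$, with $X=b+G$, be a Gaussian partition function, and let $i_{1},\dots,i_{p}\in I$. There are $\kappa>0$ and a Gaussian partition function $\tilde Z$ with the same covariance such that
$$\E\big[e^{X_{i_{1}}+\dots+X_{i_{p}}}F(Z)\big]=\kappa\,\E F(\tilde Z)$$
for every continuous function $F$ on $(0,\infty)$ bounded by a polynomial in $Z$ and $Z^{-1}$.
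\end{lem}

\begin{proof}
Write $X_{i_{1}}+\dots+X_{i_{p}}=k^{\top}X$, and let $\kappa:=\E e^{k^{\top}X}$. Under the probability measure with density $e^{k^{\top}X}/\kappa$, the vectors $b$ and $G$ remain independent and $b$ remains bounded. The vector $G$ is Gaussian with mean $Ck$ and covariance $C$. It suffices to add this mean to $b$.
\end{proof}

\begin{coro}\label{coro1}
(1) For every $\varphi\in\mathcal{E}$, the series $\hat f_{\varphi}:=\sum_{n}\varphi(n)(-z)^{n}/n!$ is summable, and for $\re s<0$,
$$\varphi(s)=\frac{1}{\Gamma(-s)}\int_{0}^{\infty}z^{-s-1}\,\Su(\hat f_{\varphi})(z)\,dz.$$

(2) Let $a\in\N$ and let $p\geq1$ be an integer. If $\varphi\in\mathcal{E}$ vanishes on $a+p\N$, then $\varphi=0$. In particular, two Gaussian partition functions whose moments agree on $a+p\N$ have the same law.

(3) For every Gaussian partition function,
$$\E\log Z=\int_{0}^{\infty}\Big(e^{-z}-\Su(\hat f_{Z})(z)\Big)\frac{dz}{z}.$$
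\end{coro}

\begin{proof}
(1) By Lemma \ref{lem1}, we may assume that $\varphi(s)=\E Z^{s}$. The formula then follows from Theorem \ref{theo1} and the identity $\Gamma(-s)Z^{s}=\int_{0}^{\infty}z^{-s-1}e^{-zZ}dz$.

(2) The $p$-th power of a Gaussian partition function is again one. Expanding $Z^{a}$ and using Lemma \ref{lem4}, we see that $s\mapsto\E[Z^{a}(Z^{p})^{s}]$ belongs to $\mathcal{E}$. Hence $\psi(s):=\varphi(a+ps)$ belongs to $\mathcal{E}$. Since $\hat f_{\psi}=0$, (1) shows that $\psi$ vanishes on a half-plane, and therefore everywhere. Finally, the restriction of $\E Z^{s}$ to the imaginary axis is the characteristic function of $\log Z$.

(3) We take expectations in Frullani's formula $\log Z=\int_{0}^{\infty}(e^{-z}-e^{-zZ})\,dz/z$. For fixed $Z$ the integrand has constant sign, and $\E|\log Z|<\infty$, so Fubini's theorem applies.
\end{proof}

The same rule computes the quenched averages of observables, such as functions of the overlaps. For $p\geq1$ and $A:I^{p}\to\C$, let
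$$Z_{A}:=\sum_{i_{1},\dots,i_{p}}A(i_{1},\dots,i_{p})\,e^{X_{i_{1}}+\dots+X_{i_{p}}},\qquad\langle A\rangle:=Z_{A}/Z^{p}.$$
Thus $\langle A\rangle$ is the Gibbs average of $A$, and $\E[Z_{A}Z^{n}]$ is an unnormalized average over $n+p$ replicas.

\begin{coro}\label{coro2}
The subdivision $\tau(C)$ is adapted to $\hat f_{A}:=\sum_{n}\E[Z_{A}Z^{n}](-z)^{n}/n!$, and
$$\E\langle A\rangle=\frac{1}{(p-1)!}\int_{0}^{\infty}z^{p-1}\,\Su(\hat f_{A})(z)\,dz.$$
\end{coro}

\begin{proof}
By Lemma \ref{lem4}, $\hat f_{A}$ is a linear combination of replica series with covariance $C$. Theorem \ref{theo1} gives $\Su(\hat f_{A})(z)=\E[Z_{A}e^{-zZ}]$. We multiply by $z^{p-1}$ and integrate, which is allowed since $|Z_{A}|\leq Z^{p}\max|A|$.
\end{proof}

\subsection{Limits of the method}\label{sec22}

We first show that one-step summation fails for the basic models.

\begin{propo}\label{propo2}
Assume that $c:=c(I)$ satisfies $0<c<\max_{i}C_{ii}$ and has a minimizer $\theta$ with nonnegative entries. Then every subdivision adapted to $\hat f_{Z}$ contains $c$ and a point larger than $c$. In particular, at least two Laplace transformations are needed.
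\end{propo}

\begin{proof}
Let $\{0=t'_{0}<\dots<t'_{m}\}$ be adapted to $\hat f_{Z}$. For each $i$ we have $\E Z^{n}\geq e^{-Kn+C_{ii}n^{2}/2}$. Since $\Bo_{t'_{m}}(\hat f_{Z})$ is entire, it follows that $t'_{m}\geq\max_{i}C_{ii}>c$. Suppose that $t'_{j-1}<c<t'_{j}$ for some $j$. Let $f$ be the function attached to $t'_{j}$, and set $\beta:=t'_{j}-c$ and $\delta:=t'_{j}-t'_{j-1}$. By Lemma \ref{lem1} we may add $c$ to the subdivision, and the function attached to $c$ is $g:=\La_{\beta}(f)$.

The minimality of $\theta$ gives $C\theta=c\one$. Hence $G':=G-(\theta^{\top}G)\one$ is independent of $\theta^{\top}G$, which has variance $c$. Let $Z':=\sum_{i}e^{b_{i}+G'_{i}}$. Then $Z=e^{\theta^{\top}G}Z'$ and $\hat f_{Z'}=\Bo_{c}(\hat f_{Z})$. The points of the subdivision that are at least $c$, translated by $-c$, form a subdivision adapted to $\hat f_{Z'}$, with sum $g$. By Theorem \ref{theo1} and Lemma \ref{lem1}, $g(z)=\E e^{-zZ'}$. Since $\theta$ is a probability vector and $\theta^{\top}G'=0$, we have $Z'\geq e^{\theta^{\top}b}\geq\varepsilon$ for some constant $\varepsilon>0$. Therefore
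\begin{equation}\label{eq12}
0<g(e^{x})\leq\exp(-\varepsilon e^{x}),\qquad x\in\R.
\end{equation}

On the other hand, $\int|f(e^{y})|e^{-y^{2}/2\delta}dy<\infty$. As $\beta<\delta$, there is $L>0$ such that
$$\big|e^{-(y-x)^{2}/2\beta}\big|\leq e^{L|x|^{2}}e^{-y^{2}/2\delta}\qquad\text{for all }y\in\R,\ x\in\C.$$
By (\ref{eq1}), $x\mapsto g(e^{x})$ extends to a nonzero entire function of order at most $2$. By Hadamard's minimum modulus theorem, see \cite[Chapter VIII]{Ti}, such a function has modulus at least $e^{-\rho^{3}}$ on the circle $|x|=\rho$ for arbitrarily large $\rho$. This contradicts (\ref{eq12}).
\end{proof}

\begin{ex}
The proposition applies to the random energy model with $M\geq2$. It also applies to the Sherrington-Kirkpatrick model with $N\geq2$ spins, written as
$$G_{\sigma}=\frac{\beta}{\sqrt N}\sum_{k,l=1}^{N}g_{kl}\,\sigma_{k}\sigma_{l},\qquad\sigma\in\{-1,1\}^{N},$$
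with $\beta>0$ and independent standard Gaussian variables $g_{kl}$. Indeed, the uniform probability vector $\theta$ satisfies $C\theta=\beta^{2}\one$. So it is a minimizer and $c(I)=\beta^{2}$, whereas $C_{\sigma\sigma}=N\beta^{2}$.
\end{ex}

\begin{rem}
By linearity, $\Su(\hat f_{Z})=\E e^{-zZ}$ also holds when the covariance is random, independent of the Gaussian couplings, and takes finitely many values. This covers Gaussian spin glasses on a random simple graph with a fixed number of vertices.

No rule at all can work for a continuum of covariances. Let $Z=\exp(\sqrt V\,G-V/2)$, where $G$ is standard Gaussian and $V\in[1,2]$ is independent of $G$. Then $\E Z^{s}=\E e^{Vs(s-1)/2}$, so the law of $Z$ determines that of $V$. Since $\sum_{n\geq2}1/(n(n-1))<\infty$, M\"untz's theorem, see \cite[\S4.2]{BE}, shows that the functions $v\mapsto e^{vn(n-1)/2}$, $n\in\N$, do not span a dense subspace of $C([1,2])$. Splitting a nonzero annihilating measure into its positive and negative parts, we obtain two different laws for $V$ that give $Z$ the same integer moments.
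\end{rem}

\begin{rem}
The summation has to be performed before the thermodynamic limit. Let $G$ be standard Gaussian, and consider
$$Z_{N}=e^{\sqrt N\,G},\qquad Z'_{N}=e^{N/2}+e^{\sqrt N\,G}.$$
For every $n\in\N$, both $\frac1N\log\E Z_{N}^{n}$ and $\frac1N\log\E(Z'_{N})^{n}$ tend to $n^{2}/2$. However, $\frac1N\E\log Z_{N}=0$, while $\frac1N\E\log Z'_{N}$ tends to $1/2$. So the exact moments of a Gaussian partition function determine its free energy, but their exponential rates do not.
\end{rem}

\end{document}
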